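\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{sp}

\title[Del Pezzo threefolds from a single surface]
{Gromov--Witten and Welschinger invariants of del Pezzo threefolds from a single surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

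\begin{document}

\begin{abstract}
We give a short proof of T.\,N.\,A.~Nguyen's formula for the genus $0$ Gromov--Witten invariants of a del Pezzo threefold in terms of those of a half-anticanonical surface. The proof uses one surface instead of a pencil, and it applies in every degree at least $2$. A real version of the same count gives her formula for Welschinger invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

Following an idea of J.~Koll\'ar \cite{K}, E.~Brugall\'e and P.~Georgieva \cite{BG} expressed the genus $0$ Gromov--Witten and Welschinger invariants of $\C P^3$ through those of a quadric surface. A.~Zahariuc \cite{Z} found a Gromov--Witten formula of the same kind for del Pezzo threefolds of degree $2$ to $5$, and Y.~Ding \cite{D} studied the blow-up of $\C P^3$ at a point. T.\,N.\,A.~Nguyen \cite{N} gave complex and real formulas covering $\C P^3$, its blow-up and $(\C P^1)^3$ at once. All these proofs move the point constraints onto the elliptic base curve of a pencil of surfaces. One must then follow divisor classes around the pencil, compute the degree of a map to the Picard variety of the base curve, and control multiplicities at this very special configuration. Here we replace these steps by B\'ezout's theorem for one surface and the bilinearity of an intersection number.

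\subsubsection*{Some notations}
Throughout, $X$ is a non-singular complex projective threefold with $-K_X=2H$ and $H$ ample, and $\Sigma\in|H|$ is a non-singular surface. Thus $-K_\Sigma=H|_\Sigma$. The inclusion induces $\psi\colon H_2(\Sigma;\Z)\to H_2(X;\Z)$, and a lower dot stands for intersection on $\Sigma$. The \emph{degree} of a curve $C$ is $H\cdot C$. We fix $d\in H_2(X;\Z)$ and put $k=H\cdot d$. We assume $k\geq1$, since otherwise there are no curves to count.

We write $N_f$ for the normal sheaf of a map $f$ from a curve to $X$, and $N_{f/\Sigma}$ for its normal sheaf in $\Sigma$ when the image lies in $\Sigma$. A bar denotes the quotient by torsion. An immersion $f\colon\C P^1\to X$ of degree $e$ is \emph{balanced} if $N_f\cong\cO(e-1)^{\oplus2}$.

\subsection{Introduction and motivation}

\begin{definition}
The invariant $\GW_X(d)$ counts irreducible rational curves of class $d$ through $k$ general points of $X$. For $D\in\psi^{-1}(d)$, the invariant $\GW_\Sigma(D)$ counts irreducible rational curves of class $D$ through $k-1$ general points of $\Sigma$.
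\end{definition}

\begin{definition}
Suppose that $X$ and $\Sigma$ are real, and that the points form a generic real configuration with $l$ conjugate pairs. Weighting each real curve in $X$ by its spinor state $\spn(C)$ gives $W_{\R X}(d,l)$. The curves in $\Sigma$ are nodal, and weighting each real one by $(-1)^{\delta_E(C)}$, where $\delta_E$ is the number of isolated real nodes, gives $W_{\R\Sigma}(D,l)$. These are the invariants of J.-Y.~Welschinger \cite{W1,W2}.
\end{definition}

Here is the idea. Take $k-1$ general points and two curves $A$, $B$, all on $\Sigma$. Count the rational curves of class $d$ in $X$ that contain the points and meet $A$ and $B$. A curve that does not lie in $\Sigma$ has only one intersection with $\Sigma$ to spare, so it must pass through a point of $A\cap B$. The count is therefore
\begin{equation}\label{eq-count}
(A.B)\GW_X(d)+\sum_{D\in\psi^{-1}(d)}(D.A)(D.B)\GW_\Sigma(D).
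\end{equation}
It is also a bilinear function of $\psi(A)$ and $\psi(B)$. Hence \eqref{eq-count} vanishes on $\ker(\psi)$, and this vanishing is the desired formula.

Specializing constraints into a divisor is a classical method; see for example \cite{V}. The closest precedent we know for its use here is the comparison of lines on a variety and on a hyperplane section by V.~Benedetti and N.~Perrin \cite[Section~5.2]{BP}. Our exclusion of reducible curves is modelled on Koll\'ar's. In the real case we use curve constraints that avoid $\R X$, and we trade a sphere linking $\R X$ for a real point. These two ideas come from work of J.~Solomon and of X.~Chen and A.~Zinger; see \cite{CZ1}. We prove the special case that we need, by a wall-crossing argument in the spirit of \cite{W2}.

\subsection{Main results}

\begin{theorem}\label{thm-GW}
Suppose that $H^3\geq2$. For all $d\in H_2(X;\Z)$ and $\alpha,\beta\in\ker(\psi)$,
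\begin{equation}\label{eq-general}
-(\alpha.\beta)\GW_X(d)=\sum_{D\in\psi^{-1}(d)}(D.\alpha)(D.\beta)\GW_\Sigma(D).
\end{equation}
In particular, if $\ker(\psi)\cong\Z$ with generator $S$, which forces $H^3\geq6$, then
\begin{equation}\label{eq-GW}
\GW_X(d)=\frac12\sum_{D\in\psi^{-1}(d)}(D.S)^2\GW_\Sigma(D).
\end{equation}
\end{theorem}

Formula \eqref{eq-GW} is \cite[Theorem~1.3]{N}. Formula \eqref{eq-general} also contains Zahariuc's formula, and so provides the link between the two that is asked for in the introduction of \cite{N}.

For the real statement, let $g(D)=\frac12(K_\Sigma.D+D^2)+1$, and let $\rho D\in H_1(\R\Sigma;\Z_2)$ be the class of the real part of a real curve of class $D$. The spinor state, the function $\epsilon$ and the quasi-quadratic enhancement $s$ are recalled in Section~\ref{sec-spin}; see Remark~\ref{rem-sign} for the sign convention.

\begin{theorem}\label{thm-W}
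Suppose that $\ker(\psi)\cong\Z$ with generator $S$. Let $\tau$ be a real structure on $X$ preserving $\Sigma$, with $\R\Sigma\neq\emptyset$ and $\tau_*S=-S$. Fix an orientation $\mathfrak{o}_X$ and a spin structure on $\R X$. If $\tau_*d=-d$ and $0\leq l<k/2$, then
\[
W_{\R X}(d,l)=\frac12\sum_C|C.S|\spn(C)
=\frac12\sum_{D\in\psi^{-1}(d)}(-1)^{\epsilon(D)+g(D)+s(\rho D)}\,|D.S|\,W_{\R\Sigma}(D,l).
\]
Here $C$ runs over the real rational curves in $\Sigma$ with $\psi[C]=d$ and $C.S\neq0$ through a generic real configuration of $k-1$ points with $l$ conjugate pairs.
\end{theorem}

This is \cite[Theorem~1.4]{N}, where the condition $\R\Sigma\neq\emptyset$ is implicit. We do not discuss the separate result \cite[Theorem~1.5]{N} on configurations that admit no real curve.

The paper is organized as follows. Section~\ref{sec-curves} justifies the count \eqref{eq-count}, and Section~\ref{sec-signs} develops its real analogue. The theorems are deduced in Section~\ref{sec-proofs}, and Section~\ref{sec-app} gives applications. The whole proof of Theorem~\ref{thm-GW} consists of Sections~\ref{sec-curves} and~\ref{sec-proofGW}.

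\section{Rational curves through points of a surface in $|-\frac12K_X|$}\label{sec-curves}

\subsection{Configurations of points on the surface}

We assume $H^3\geq2$. Only curves of degree at most $k$ occur, and they form finitely many families. We use two standard facts about general points $y_1,\dots,y_m$ of $\Sigma$.
\begin{itemize}
\item[(G1)] In an $n$-dimensional family of irreducible curves not contained in $\Sigma$, the members through the $y_i$ form a family of dimension at most $n-2m$. Indeed, each member meets $\Sigma$ in a finite set.
\item[(G2)] Let $f\colon\C P^1\to X$ satisfy $f(p_i)=y_i$. Then any vectors $v_i\in T_{y_i}\Sigma$ are the velocities of the points $f(p_i)$ in some first-order deformation of $(f,p_1,\dots,p_m)$. If $f$ maps into $\Sigma$, the deformation can be taken inside $\Sigma$. This is generic smoothness, applied to the evaluation map to $\Sigma^m$ on each stratum of a smooth stratification of the space of such pointed maps.
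\end{itemize}

\begin{lemma}\label{lem-irr}
Fix finitely many general points of $\Sigma$. Let $C$ be an irreducible rational curve of degree $e\leq k$ containing $m$ of them.
\begin{itemize}
\item[(i)] If $C\subset\Sigma$, then $m\leq e-1$. The curves with $m=e-1$ are finite in number, immersed, and non-singular at the $m$ points.
\item[(ii)] If $C\not\subset\Sigma$, then $m\leq e$. The curves with $m=e$, which we call \emph{rigid}, are finite in number, balanced, and transverse to $\Sigma$. Two rigid curves through disjoint sets of the points are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the normalization of $C$, and let $p_1,\dots,p_m$ lie over the points.

(i) If $m=0$, the inequality is clear, and a curve with $e=1$ is a $(-1)$-curve by the Hodge index theorem and adjunction. Let $m\geq1$. The line bundle $\overline N_{f/\Sigma}$ has degree at most $e-2$, with equality only for an immersion. By (G2) its sections take arbitrary values at the $p_i$, so its degree is at least $m-1$. Hence $m\leq e-1$. If equality holds, then $f$ is an immersion, and it is isolated because $N_{f/\Sigma}(-\sum p_i)=\cO(-1)$ has no sections. Immersed curves depend on $e-1$ parameters. So the configurations of $e-1$ points on such a curve, one of them singular, depend on at most $2e-3$ parameters and are not general.

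(ii) B\'ezout's theorem gives $m\leq e$, and transversality when $m=e$. In that case (G2) shows that sections of $\overline N_f$ take arbitrary values at the $e$ points $p_i$. Both summands of $\overline N_f$ thus have degree at least $e-1$. But $\deg\overline N_f\leq2e-2$, with equality only for an immersion. So $f$ is balanced, and it is isolated because $N_f(-\sum p_i)=\cO(-1)^{\oplus2}$.

Balanced curves of degree $e$ depend on $2e$ parameters. Their normal bundles are globally generated, so their universal curve maps submersively to $X$. Those meeting a given curve therefore depend on at most $2e-1$ parameters, and by (G1) none of them contains $e$ further general points of $\Sigma$.
\end{proof}

From now on, $\ux=(x_1,\dots,x_{k-1})$ is a general configuration of points of $\Sigma$.

\begin{lemma}\label{lem-dich}
Let $f$ be a genus $0$ stable map of class $d$ whose image contains $\ux$. Then either no component of the image lies in $\Sigma$, or the image is an irreducible curve of degree $k$ in $\Sigma$.
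\end{lemma}

\begin{proof}
Let $C'$ be the union of the components of the image that lie in $\Sigma$, and let $C''$ be the union of the others. Their degrees satisfy $k'+k''\leq k$. Suppose that $C'$ has $c\geq1$ components. By Lemma~\ref{lem-irr}(i), it contains at most $k'-c$ of the $x_i$. If $C''$ is non-empty, it meets $\Sigma$ in at most $k''$ points, and one of these lies on $C'$ by connectedness. The image then contains at most $(k'-1)+(k''-1)\leq k-2$ of the $x_i$, a contradiction. So $C''$ is empty and $k-1\leq k'-c$, which gives $c=1$ and $k'=k$.
\end{proof}

\begin{lemma}\label{lem-k}
Let $y\in\Sigma$ be general. Over a neighbourhood of $(\ux,y)$, the map $\ev\colon\Mbar_{0,k}(X,d)\to X^k$ is an unramified covering of degree $\GW_X(d)$. Its fibre over $(\ux,y)$ consists of balanced birational immersions of $\C P^1$ that meet $\Sigma$ transversally, at the marked points only.
\end{lemma}

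\begin{proof}
Let $f$ be in the fibre. By Lemmas~\ref{lem-dich} and~\ref{lem-irr}(i), no component of its image lies in $\Sigma$. The $k$ points use up the whole intersection with $\Sigma$. So the components are rigid, have multiplicity one, and pass through disjoint sets of the points. They are then disjoint, so there is only one. The marked points have distinct images, so stability excludes contracted components.

Since $f$ is balanced, $H^1(N_f)=0$ and $H^0(N_f(-p_1-\dots-p_k))=0$. Hence the moduli space is smooth at $f$ and $\ev$ is \'etale there. Being proper, $\ev$ is a covering near $(\ux,y)$. Its degree is the number of curves through a nearby general configuration in $X$.
\end{proof}

\subsection{Enumeration of curves meeting two curves of the surface}

The open subset of $\Mbar_{0,k+1}(X,d)$ where $H^1(f^*TX)=0$ has pure dimension $3k+1$, and it is smooth at maps without automorphisms. Let $M$ be its closure. For $a,b\in H_2(X;\Z)$, let $\langle a,b\rangle$ be the intersection number in $X^{k+1}$ of $\ev_*[M]$ with $[\mathrm{pt}]^{k-1}\times a\times b$. This is bilinear in $a$ and $b$.

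\begin{proposition}\label{prop-count}
For all $A,B\in H_2(\Sigma;\Z)$,
\[
\langle\psi A,\psi B\rangle=(A.B)\GW_X(d)+\sum_{D\in\psi^{-1}(d)}(D.A)(D.B)\GW_\Sigma(D).
\]
\end{proposition}

\begin{proof}
Both sides are bilinear, and very ample classes generate $H_2(\Sigma;\Z)=\operatorname{Pic}(\Sigma)$. So we may take for $A$ and $B$ general members of very ample linear systems. They avoid $\ux$, and they meet each other transversally at points $y$ to which Lemma~\ref{lem-k} applies. They meet each of the finitely many rational curves $C\subset\Sigma$ of degree $k$ through $\ux$ transversally, at distinct non-singular points.

Consider a stable map $(f;p_1,\dots,p_{k-1},z_A,z_B)$ with $f(p_i)=x_i$, $f(z_A)\in A$ and $f(z_B)\in B$. Lemma~\ref{lem-dich} leaves two cases. In each we count the maps and check that they have multiplicity one.

\emph{Case 1: the image is a curve $C\subset\Sigma$.} The marked points have distinct images, so $f$ is the normalization of $C$. A class $D\in\psi^{-1}(d)$ contains $\GW_\Sigma(D)$ such curves, each with $(D.A)(D.B)$ choices of $(z_A,z_B)$. The exact sequence
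\[
0\longrightarrow N_{f/\Sigma}=\cO(k-2)\longrightarrow N_f\longrightarrow f^*H=\cO(k)\longrightarrow0
\]
gives $H^1(N_f)=0$, so we are at a smooth point of $M$. A first-order deformation respecting the constraints gives a section of $N_f$. Its image in $\cO(k)$ vanishes at the $k+1$ marked points, so the section lies in $\cO(k-2)$. There it vanishes at the $k-1$ points $p_i$, so it is zero. The marked points cannot move either, since $f$ is an immersion transverse to $A$ and $B$ in $\Sigma$.

\emph{Case 2: no component of the image lies in $\Sigma$.} The image meets $\Sigma$ in at most one point outside $\ux$, so $f(z_A)=f(z_B)$ is a point $y$ of $A\cap B$. View $\Mbar_{0,k+1}(X,d)$ as the universal curve over $\Mbar_{0,k}(X,d)$, by forgetting $z_B$. Our stable map is then one of the $\GW_X(d)$ maps of Lemma~\ref{lem-k}, together with a point $z_B$ of its domain over $y$. The only such point is $z_A$. This gives $(A.B)\GW_X(d)$ smooth points of $M$.

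In a first-order deformation, the velocities of $f(z_A)$ and $f(z_B)$ differ by $df(\dot z_A-\dot z_B)$. If the constraints are respected, both velocities are tangent to $\Sigma$. As $f$ is transverse to $\Sigma$, we get $\dot z_A=\dot z_B$. The common velocity lies in $T_yA\cap T_yB=0$, so the deformation is zero by Lemma~\ref{lem-k}.
\end{proof}

\subsection{The case $\ker(\psi)\cong\Z$}\label{sec-three}

The map $\psi$ is onto by the Lefschetz hyperplane theorem, so its kernel has rank $10-H^3-b_2(X)$. By the classification of del Pezzo threefolds \cite[Chapter~3]{IP}, $b_2(X)=1$ if $H^3\leq5$. The other threefolds are $\mathbb{P}(T\C P^2)$, $(\C P^1)^3$, the blow-up of $\C P^3$ at a point, and $\C P^3$, of degrees $6$, $6$, $7$ and $8$. So the rank is one exactly for the last three.

For $\C P^3$ and its blow-up, $\Sigma$ is a non-singular quadric or its blow-up; let $L_1,L_2$ be the classes of the two rulings. For $(\C P^1)^3$, the projection along one factor has two fibres contained in $\Sigma$. They are disjoint $(-1)$-curves; let $L_1,L_2$ be their classes. In each case $L_1-L_2$ lies in $\ker(\psi)$ and has square $-2$, so it is primitive. Hence
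\begin{equation}\label{eq-S}
S=\pm(L_1-L_2),\qquad S.S=-2,\qquad|L_1.S|=|L_2.S|=1.
\end{equation}

\section{The sign problem}\label{sec-signs}

We now assume the hypotheses of Theorem~\ref{thm-W}. For $(\C P^1)^3$, we project along a factor preserved by $\tau$. The real part $\R X$ is $\R P^3$, $\R P^3\sharp\R P^3$, $(S^1)^3$ or $S^2\times S^1$, so it is connected. Let $\Pi$ be the exceptional plane if $X$ is the blow-up of $\C P^3$, and let $\Pi=\emptyset$ otherwise. Then $\operatorname{Aut}(X)$ is transitive on $X\setminus\Pi$.

Real configurations with $l$ conjugate pairs are Zariski dense in $\Sigma^{k-1}$, so we may take $\ux$ to be one. A real irreducible domain of a map of degree $k$, marked over $\ux$, always has real points: one of the line bundles $f^*\cO(\Sigma)$ and $\cO(\sum p_i)$ has odd degree.

\subsection{Spinor states of curves in the surface}\label{sec-spin}

Let $\gamma$ be an immersed circle in $\R X$, and let $\ell$ be a line subbundle of its normal bundle. Choose a normal framing whose loop of frames does not lift to a loop in the spin bundle. Let $q(\gamma,\ell)\in\Z_4$ be the number of right-handed half-turns of $\ell$ relative to this framing. Put $\sigma(\gamma,\ell)=1$ if $q\in\{0,1\}$, and $\sigma(\gamma,\ell)=-1$ otherwise. This sign is invariant under deformation, and a full twist of $\ell$ reverses it.

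We use the following classical fact \cite{KT}. Let $R$ be a surface immersed in $\R X$, let $\gamma$ be a circle in $R$ with $\delta$ transverse double points, and let $\ell$ be its normal bundle in $R$. Then $q(\gamma,\ell)+2\delta$ depends only on $[\gamma]\in H_1(R;\Z_2)$, and it is the quadratic enhancement of the induced $\mathrm{Pin}^-$-structure. Writing it as $w+2s$ with $w\in\{0,1\}$ defines the quasi-quadratic enhancement $s\colon H_1(R;\Z_2)\to\Z_2$; compare \cite[Section~11]{CZ2}. Thus
\begin{equation}\label{eq-KT}
\sigma(\gamma,\ell)=(-1)^{s([\gamma])+\delta}.
\end{equation}

For a real immersion $f$ and a real line subbundle $\Lambda\subset N_f$, write $\sigma(\Lambda)=\sigma(f|_{\R P^1},\R\Lambda)$. Suppose that $f$ is balanced of degree $k$ and that $\deg\Lambda=k-2$. Then $\Lambda$ is the graph of an isomorphism in $\mathbb{P}(N_f)=\C P^1\times\C P^1$, so $\R\Lambda$ makes one half-turn in this trivialization. Put $\chi(\Lambda)=1$ if the half-turn is right-handed, and $\chi(\Lambda)=-1$ otherwise. These are the isotopy classes $E^\pm$ of \cite{N}. The \emph{spinor state} $\spn(f)$ is $\sigma(\Lambda)$ for a subbundle with $\chi(\Lambda)=(-1)^k$. The two classes differ by a full twist, so for every $\Lambda$ of degree $k-2$,
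\begin{equation}\label{eq-sp}
\spn(f)=(-1)^k\chi(\Lambda)\sigma(\Lambda).
\end{equation}
If moreover $f$ maps into $\Sigma$ with class $D$, one defines $\epsilon(D)$ by $(-1)^{\epsilon(D)}=(-1)^k\chi(N_{f/\Sigma})$.

\begin{remark}\label{rem-sign}
Other conventions multiply all spinor states by a sign that depends only on the parity of $k$. This does not affect the first equality of Theorem~\ref{thm-W}. For the second, the conventions for $\spn$ and $s$ must be matched as in \eqref{eq-KT}, which is the relation used in \cite[Section~4.3.3]{N}. For even $k$, this gives the sign $+1$ to loops that do not lift. The wording of \cite[Section~4.2.1]{N} gives $+1$ to those that do, and with that wording a global sign must be inserted.
\end{remark}

Statements like the next one are obtained in \cite{BG,N} by moving the curve in a pencil. We use instead the extension class of the normal sequence, a classical tool for deciding whether that sequence splits.

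\begin{lemma}\label{lem-chi}
There is a sign $c$, independent of $d$, with the following property. Every real immersion $f\colon\C P^1\to\Sigma$ of class $D$ with $D.S\neq0$ is balanced in $X$, and $\chi(N_{f/\Sigma})=c\,\sgn(D.S)$.
\end{lemma}

\begin{proof}
Take $H=\cO(\Sigma)$, and fix a real isomorphism $\det TX\cong H^{\otimes2}$ inducing $\mathfrak{o}_X$. It identifies $H^{-1}|_\Sigma$ with $K_\Sigma$, and so $T\Sigma\otimes H^{-1}$ with $\Omega^1_\Sigma$. The twisted normal sequence
\[
0\longrightarrow\Omega^1_\Sigma\longrightarrow TX|_\Sigma\otimes H^{-1}\longrightarrow\cO_\Sigma\longrightarrow0
\]
has a class $\kappa\in H^1(\Omega^1_\Sigma)=H^2(\Sigma;\C)$. Up to sign, the product with $\kappa$ is the connecting map $H^1(\Omega^1_\Sigma)\to H^2(K_\Sigma)$ of the conormal sequence, so it kills all classes restricted from $X$. Hence $\kappa=\lambda\,c_1(\cO_\Sigma(S))$ for a constant $\lambda$.

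Pulling back by $f$ and dividing by the tangent line gives
\[
0\longrightarrow N_{f/\Sigma}\otimes f^*H^{-1}=\Omega^1_{\C P^1}\longrightarrow N_f\otimes f^*H^{-1}\longrightarrow\cO\longrightarrow0,
\]
with class $f^*\kappa=\lambda(D.S)\,c_1(\cO(1))$. The middle term is $\cO(-1)^{\oplus2}$ exactly when this class is non-zero. An irreducible curve of class $L_1$ is balanced, so $\lambda\neq0$. This proves the first claim.

Given an orientation of $\R P^1$, the orientation of $\R N_f$ is read off from the isomorphism $\det(N_f\otimes f^*H^{-1})\cong\Omega^1_{\C P^1}$ of this sequence. So $\chi(N_{f/\Sigma})$ depends only on the real extension, that is, on the real number $\lambda(D.S)$. Negating the inclusion of $\Omega^1_{\C P^1}$ negates this number and the orientation, and keeps the subbundle. Rescaling the inclusion by a positive factor changes neither the orientation nor the subbundle. The second claim follows.
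\end{proof}

\subsection{The family of real curves through the configuration}

Let $F$ be the fibre of $\Mbar_{0,k-1}(X,d)\to X^{k-1}$ over $\ux$, with the real structure induced by $\tau$. For $f\in F$, put $N'_f=N_f(-p_1-\dots-p_{k-1})$.

\begin{lemma}\label{lem-F}
There is a set $Z\subset X$, the union of $\ux$ and of finitely many curves not contained in $\Sigma$, with the following property. Every $f\in F$ whose image is not contained in $Z\cup\Pi$ is a birational immersion of one of two types.
\begin{itemize}
\item[(I)] The domain is $\C P^1$, and $N'_f$ is $\cO^{\oplus2}$ or $\cO(1)\oplus\cO(-1)$.
\item[(II)] The domain has two components $C_0$ and $C_1$, with $f(C_1)\subset Z$. The bundle $N'_f$ restricts to $\cO(1)\oplus\cO$ on $C_0$ and to $\cO\oplus\cO(-1)$ on $C_1$.
\end{itemize}
The maps of type {\rm(II)} form a family of dimension at most one.
\end{lemma}

\begin{proof}
Curves in $\Sigma$ are of type (I), since for them $N'_f$ is an extension of $\cO(1)$ by $\cO(-1)$. Put into $Z$ all curves that are rigid with respect to $\ux$. By Lemma~\ref{lem-dich}, any other $f$ cuts on $\Sigma$ a cycle $x_1+\dots+x_{k-1}+y$. If its image is not in $Z\cup\Pi$, it has exactly one non-rigid component $C_0$. This component has multiplicity one, is not in $\Pi$, and cuts $\sum_{i\in I}x_i+y$ for some $I$. The other components, which we call teeth, are rigid curves through disjoint sets of the remaining $x_i$. They are pairwise disjoint and do not meet $C_0$ on $\Sigma$. So there are no contracted components, and every tooth is attached to $C_0$.

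\emph{The component $C_0$.} Let $h=f|_{C_0}$. The bundle $h^*TX$ is globally generated, since $X\setminus\Pi$ is homogeneous. Also $h$ is transverse to $\Sigma$ at all but at most one of the $p_i$, $i\in I$. Together with (G2), this shows that sections of $\overline N_h$ take arbitrary values at these points. So both summands of $\overline N_h$ have degree at least $|I|-1$. If $h$ is an immersion, it follows that $N_h(-\sum_{I}p_i)$ is $\cO^{\oplus2}$ or $\cO(1)\oplus\cO(-1)$.

If $|I|\leq1$, the image is a line or a conic for the very ample class $H$, so $h$ is an immersion. If $|I|\geq2$, then $h^*TX$ is ample, so its sections have arbitrary $1$-jets at any point. Non-immersions thus have codimension at least two in the $(2|I|+2)$-dimensional family of such curves. By (G1), only finitely many occur, and we add them to $Z$. The immersions $h$ form a smooth surface $F_I$. Let $u_I$ be the map from its universal curve to $X$.

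\emph{The teeth.} The universal balanced curve is submersive over $X$, so a general balanced curve is transverse to $u_I$. By (G1), every possible tooth is transverse to $u_I$. Hence the members of $F_I$ meeting a given tooth form a family of dimension at most one. The same argument, applied to this family, shows that only finitely many meet a second tooth. We add these to $Z$.

Suppose that there is one tooth $C_1$. If $h$ is balanced, then $u_I$ is a local isomorphism at the node, so the members of $F_I$ near $h$ foliate a neighbourhood of it. The branch of $C_1$ is not a leaf, so its tangencies with the foliation are isolated. We add the finitely many tangent members to $Z$. If $h$ is not balanced, transversality says that $C_1$ has a normal direction at the node, and that this direction is not in the summand $\cO(1)$.

In both cases $f$ is an immersion. The bundle $N_f|_{C_j}$ is obtained from the normal bundle of $C_j$ by allowing a simple pole at the node, in the direction of the other branch \cite[Section~2]{GHS}. This gives the splittings in (II).
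\end{proof}

For both types $H^1(N'_f)=0$, so $F$ is a smooth surface at $f$, with tangent space $H^0(N'_f)$. Put
\[
U=X\setminus(\R X\cup\Pi\cup Z),\qquad G=\{(f,z): f\in\R F,\ f(z)\in U\},
\]
where $z$ is a point of the domain of $f$. Then $G$ is a real $4$-manifold, and the map $u\colon G\to U$, $(f,z)\mapsto f(z)$, is proper. We now orient $G$.

Let $f\in\R F$ be of type (I). Let $V_f=T_f\R F$ be the plane of real sections of $N'_f$, and let $\xi$ be a real point of the domain. The bundle $N'_f(\xi)$ is globally generated and has $H^1=0$. So a general real section has no zeros and extends to nearby real maps. It defines a real subbundle $\Lambda\cong\cO(-\xi)$ of $N'_f$, which we also regard as a subbundle of $N_f$ of degree $k-2$.

Since $\Lambda$ has no cohomology, $V_f$ is the space of real sections of $N'_f/\Lambda\cong\cO(1)$. Sending a point to the line of sections that vanish there is a diffeomorphism $\R P^1\to\mathbb{P}(V_f)$. An orientation $\theta$ of $\R P^1$ thus gives a sense of rotation in $V_f$, that is, an orientation $o_\Lambda(\theta)$. Put
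\[
o(\theta)=\sigma(\Lambda)\,o_\Lambda(\theta).
\]
For a non-real point $z$, let $\theta_z$ be the boundary orientation of the half of $\C P^1$ that contains $z$.

\begin{lemma}\label{lem-or}
\begin{itemize}
\item[(i)] The orientation $o(\theta)$ does not depend on $\Lambda$. If $f$ is balanced, evaluation at any unmarked real point carries $(o(\theta),\theta)$ to $(-1)^k\spn(f)\,\mathfrak{o}_X$.
\item[(ii)] The product of $o(\theta_z)$ with the complex orientation at $z$ extends to an orientation of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $f$ is balanced, then $N'_f=V_f\otimes\cO$, and the diffeomorphism above is $z\mapsto\R\Lambda_z$. By the definition of $\chi$, evaluation carries $(o_\Lambda(\theta),\theta)$ to $\chi(\Lambda)\mathfrak{o}_X$. Both claims now follow from \eqref{eq-sp}. If $f$ is not balanced, the possible $\Lambda$ are the graphs of the real maps $\cO(-1)\to\cO(1)$, and these form a connected family.

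(ii) The orientation is continuous on the dense open set where $f$ has type (I). Let $(f_0,z_0)\in G$ with $f_0$ of type (II). Both components and the node are real, and $z_0\in C_0$. Choose the real point $\xi$ on $C_1$. Then $N'_{f_0}(\xi)$ is $\cO(1)\oplus\cO$ on each component. So the construction above gives a continuous family of subbundles $\Lambda\cong\cO(-\xi)$ for all $f$ near $f_0$. At $f_0$, the bundle $\Lambda$ still has no cohomology, and the quotient has degree $1$ on $C_0$ and $0$ on $C_1$. Hence $V_{f_0}$ is the space of real sections of $\cO_{C_0}(1)$. Away from the node, the diffeomorphisms above converge to a diffeomorphism $\R C_0\to\mathbb{P}(V_{f_0})$. So $o_\Lambda(\theta_z)$ extends continuously over $(f_0,z_0)$.

It remains to see that $\sigma(\Lambda)$ is the same for all smooth real curves near $f_0$. The real part of $f_0$ is a wedge of two circles. Deform the family of line fields $\R\Lambda$ so that, near the node, it is given by a fixed vector field transverse to the plane of the two branches. Thicken the wedge, perpendicularly to the line field, into an immersed surface $R$. The nearby real curves deform into the two smoothings of the crossing in $R$, with the line field normal to $R$. A quarter-turn moves this field to the normal bundle of the curve in $R$. The two smoothings are embedded in $R$ and homologous modulo $2$, so they have the same sign by \eqref{eq-KT}.
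\end{proof}

\subsection{Enumeration of real curves meeting a cycle}

Intersection with the proper oriented map $u\colon G\to U$ is a homomorphism $H_2(U;\Z)\to\Z$. Removing $Z$, which has real codimension at least four, does not change $H_2$. We therefore obtain
\[
\Gamma\colon H_2\bigl(X\setminus(\R X\cup\Pi);\Z\bigr)\longrightarrow\Z.
\]
Let $\mu$ be the class of a small $2$-sphere linking $\R X$, oriented by means of $\mathfrak{o}_X$. The next statement is the real analogue of Proposition~\ref{prop-count}.

\begin{proposition}\label{prop-real}
Let $A$ be a $2$-cycle in $\Sigma\setminus(\R\Sigma\cup\Pi)$. With signs $\pm$ that do not depend on $d$ or $l$,
\[
\Gamma(\mu)=\pm2(-1)^kW_{\R X}(d,l),\qquad\Gamma(A)=\pm\sum_C\sigma(N_{C/\Sigma})\,(C.A),
\]
where $C$ runs over the real rational curves in $\Sigma$ through $\ux$ with $\psi[C]=d$.
\end{proposition}

\begin{proof}
Centre the linking sphere at a general point $y\in\R\Sigma$. By Lemma~\ref{lem-k}, the universal curve over $F$ is a trivial covering over a small ball around $y$, with one sheet for each curve $f$ through $(\ux,y)$. By the same lemma, the spinor states of the real ones add up to $W_{\R X}(d,l)$. Only the sheets of these real curves meet $G$.

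On such a sheet, take real coordinates $(w,t)\in\C^2\times\C$, where $w$ is a coordinate on $F$. Near the linking sphere, $G$ consists of the two half-spaces $\{w\in\R^2,\ \pm\operatorname{Im}t>0\}$. Each is bounded by $\R X$ and meets the sphere once. Each is oriented by $(o(\theta),\theta,\text{inward normal})$, for its own $\theta$. By Lemma~\ref{lem-or}(i), each therefore contributes $(-1)^k\spn(f)$, up to a universal sign. This proves the first formula.

For the second, move $A$ off the finite set $Z\cap\Sigma$. Let $(f,z)\in G$ with $f(z)\in\Sigma$. The image of $f$ contains $k+1$ distinct points of $\Sigma$, namely $\ux$, $f(z)$ and $\tau f(z)$. By Lemma~\ref{lem-dich}, it is one of the curves $C$. Choose $\Lambda=N_{f/\Sigma}(-\sum p_i)$. The derivative of $u$ normal to $\Sigma$ is then the evaluation map $V_f\to(N'_f/\Lambda)_z$, which in a real affine coordinate reads $(a,b)\mapsto a+bz$. This is an isomorphism $\R^2\to\C$. Its sign with respect to $o_\Lambda(\theta_z)$ is universal, because $\mathrm{PGL}_2(\R)$ is transitive on non-real points. So $u$ is transverse to $\Sigma$. Up to a universal sign, it cuts out each $C\cap U$ with $\sigma(N_{C/\Sigma})$ times its complex orientation.
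\end{proof}

\section{Proofs of main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-GW}}\label{sec-proofGW}

Apply Proposition~\ref{prop-count} with $A=\alpha$ and $B=\beta$. The left-hand side is $\langle0,0\rangle=0$, which gives \eqref{eq-general}. Taking $\alpha=\beta=S$ and using $S.S=-2$ gives \eqref{eq-GW}.\qed

\subsection{Proof of Theorem~\ref{thm-W}}

Let $\overline X$ and $\overline\Sigma$ be obtained by contracting $\Pi$, if it is non-empty, to a real point. Then $X\setminus(\R X\cup\Pi)=\overline X\setminus\R\overline X$, and $S$ is pulled back from $\overline\Sigma$. The involution $\tau$ negates the Poincar\'e dual of $S$ and fixes $\R\overline\Sigma$ pointwise. So the dual of $2S$ restricts to zero on $\R\overline\Sigma$, and $2S$ is represented by a cycle $A$ in $\overline\Sigma\setminus\R\overline\Sigma$.

This cycle bounds a $3$-chain in $\overline X$, which we may take transverse to the connected manifold $\R\overline X$. Removing small balls around the intersection points gives $[A]=n\mu$. The integer $n$ does not depend on $d$ or $l$.

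By \eqref{eq-sp} and Lemma~\ref{lem-chi}, every curve $C$ with $C.S\neq0$ satisfies
\[
\sigma(N_{C/\Sigma})\,(C.S)=c\,(-1)^k\,|C.S|\spn(C).
\]
By Proposition~\ref{prop-real}, the equality $\Gamma(A)=n\Gamma(\mu)$ thus becomes
\[
\sum_C|C.S|\spn(C)=n'\,W_{\R X}(d,l),
\]
where $n'=\pm n$ does not depend on $d$ or $l$.

To find $n'$, take $d=\psi L_1$ and $l=0$. The real irreducible curves of this class are the real lines missing $\Pi$, or the real fibres of the chosen projection. They form a connected family, so they share one spinor state. Exactly one of them passes through $k$ general real points, so this state equals $W_{\R X}(d,0)$. The surface $\Sigma$ contains two curves of this class through $\ux$, of classes $L_1$ and $L_2$. Both are real, since exchanging them would give $\tau_*S=S$. By \eqref{eq-S}, we get $n'=2$. This proves the first equality of the theorem.

The second is a translation of signs, as in \cite{N}. Let $C$ have class $D$ and $\delta$ real nodes with real branches. It has $g(D)$ nodes in all, so $\delta\equiv g(D)+\delta_E(C)\pmod2$. By \eqref{eq-sp}, and by \eqref{eq-KT} for $R=\R\Sigma$,
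\[
\spn(C)=(-1)^{\epsilon(D)}\sigma(N_{C/\Sigma})=(-1)^{\epsilon(D)+g(D)+s(\rho D)}(-1)^{\delta_E(C)}.
\]
Summing over the curves of each class $D$ completes the proof.\qed

\section{Applications}\label{sec-app}

\subsection{Del Pezzo threefolds of lower degree}

Let $r$ be the rank of $\ker(\psi)$, and let $D_0$ be the orthogonal projection of $D$ to $\ker(\psi)\otimes\mathbb{Q}$. The trace of \eqref{eq-general} with respect to the intersection form is
\[
r\GW_X(d)=-\sum_{D\in\psi^{-1}(d)}D_0^2\,\GW_\Sigma(D).
\]
With $r=2$, this covers $\mathbb{P}(T\C P^2)$, which is outside the formulas of both \cite{N} and \cite{Z}. If $h=H^3\in\{2,3,4,5\}$, then $\ker(\psi)=K_\Sigma^\perp$, $r=9-h$ and $D_0^2=D^2-k^2/h$. We recover \cite[Theorem~1.2]{Z}:
\[
\GW_X(d)=\frac1{h(9-h)}\sum_{D\in\psi^{-1}(d)}(k^2-hD^2)\GW_\Sigma(D).
\]
Zahariuc found the constant $h(9-h)$ case by case and asked for an explanation. It is $K_\Sigma^2$ times the rank of $K_\Sigma^\perp$.

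\subsection{Quartics in 3-dimensional projective space}

Let $X=\C P^3$, and let $d$ be four times the class of a line. The classes $(1,3)$, $(2,2)$ and $(3,1)$ of the quadric have invariants $1$, $12$ and $1$. Proposition~\ref{prop-count} counts the rational quartics through seven points that meet two lines in two ways. Two lines of the same ruling give $1+4\cdot12+9=58$. Two lines of different rulings give $\GW_X(d)+3+4\cdot12+3$. Hence $\GW_X(d)=4$, the classical number of rational quartics through eight points.

\end{document}
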